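\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ex}{ex}

\title{Quantum cluster tori, irreducible representations\\ and deep points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster tori of a cluster variety need not cover it, and the points that they miss are called deep. We prove that for locally acyclic cluster algebras this defect disappears on quantisation. Let $q$ be a non-root of unity in an arbitrary field, and assume that the exchange matrix is Banff, or is locally acyclic of skew-symmetric type with a reddening sequence. Then the product of finitely many quantum cluster tori is faithfully flat over the quantum upper cluster algebra. Hence every simple module is the socle of a simple module over one of these tori. We deduce that the algebra is Auslander--Gorenstein and Cohen--Macaulay, compute its Krull and injective dimensions, and obtain an embedding theorem for the simple modules of quantum cluster Poisson algebras. The results apply to all quantum double Bruhat cells, and so to all simple modules over $\mathcal{O}_q(G)$.
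\end{abstract}

\section*{Introduction}

Goodearl, Launois and Lenagan \cite{GLL} showed that the same families of minors describe the torus-invariant primes of quantum matrices, the torus-orbits of symplectic leaves in the matrix variety, and the totally nonnegative cells. The quantum part of their argument rests on Cauchon's algorithm \cite{Cau}, which localises the factor by an invariant prime to a quantum torus. One such localisation for each invariant prime is enough to find every primitive ideal.

Primitive ideals are studied as a first step towards the irreducible representations, and for these a single localisation is not enough: it destroys every module on which one of the inverted elements is locally nilpotent. Cluster theory provides many localisations of the same algebra, each a quantum torus \cite{BZ,GY1,GY2}. We ask whether, taken together, they detect every module.

The classical picture suggests that they do not. A totally positive point of a cluster variety lies in all of the cluster tori, but there may also be \emph{deep points}, which lie in none \cite{Mul1,BM,CGSS}. For example, the invertible matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $bc\ne0$ form a cluster variety whose tori are given by $a\neq0$ and by $d\ne0$, so the antidiagonal matrices are deep. The top positroid stratum of $\mathrm{Gr}(k,n)$ has deep points whenever $\gcd(k,n)>1$ \cite{CGSS}. Our main result says that deep points have no quantum counterparts. Frozen variables are inverted throughout, and the terminology is recalled in Section \ref{sec:qca}.

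\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $U$ be a quantum upper cluster algebra over a field, with $q$ not a root of unity. Assume that either
\begin{enumerate}
\item[(a)] its exchange matrix is Banff; or
\item[(b)] it is locally acyclic, is of skew-symmetric type, and has a reddening sequence.
\end{enumerate}
Then there are finitely many seeds $s_1,\dots,s_r$ whose quantum tori satisfy the following.
\begin{enumerate}
\item The extension $U\to T_{s_1}\times\dots\times T_{s_r}$ is faithfully flat on both sides.
\item Every simple $U$-module is the socle of a simple $T_{s_i}$-module, for some $i$.
\end{enumerate}}
\medskip

Thus the whole module category of $U$ is glued from those of quantum tori. If the tori have rank $N$ and their centres have rank $z$, it follows that $U$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay, with Krull and injective dimension $(N+z)/2$, and that nonzero modules have Gelfand--Kirillov dimension at least $(N-z)/2$ (Theorem \ref{dimensions}). The theorem fails at $q=1$ and at all other roots of unity (Example \ref{sharp}).

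The proof has two steps. The first reduces to exchange matrices with no arrows between mutable vertices. The second is a calculation with highest and lowest weights, which removes the deep points in that case. Under (a), the reduction is a module-theoretic form of Muller's argument with covering pairs \cite{Mul1}. Under (b), we only know that certain cluster monomials have no common zero, and their quantisations need not quasi-commute. For this case we prove a one-sided Nullstellensatz (Theorem \ref{null}) by reducing to finite fields, where $q$ becomes a root of unity.

The closest precedent known to us is the theorem of Bezrukavnikov, Braverman and Positselskii \cite{BBP} that modules over the differential operators on a basic affine space are glued, in the sense of Kazhdan and Laumon \cite{KL}, from finitely many localisations. The weight calculation is familiar from generalised Weyl algebras \cite{Bav}. Muller \cite{Mul2} used covering pairs to compare quantum cluster algebras with their upper versions, and representations at roots of unity are studied in \cite{MNTY}. We use the quantum Frobenius map of \cite{FG,NTY} and the theta bases of \cite{GHKK,DM}.

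We do not settle whether a reddening sequence alone implies the conclusion of the theorem. Nor do we classify the simple modules of quantum tori, to which the theorem reduces the problem.

\medskip
The following conventions are in force.

$\bullet$ $\K$ is a field, $v\in\K^\times$, and $q=v^2$ is not a root of unity, unless stated otherwise.

$\bullet$ $\N=\{0,1,2,\dots\}$, and $e_1,\dots,e_N$ is the standard basis of $\Z^N$. For $b\in\Z^N$ we write $b=b^+-b^-$, where $b^\pm\in\N^N$ have disjoint supports.

$\bullet$ Two elements \emph{quasi-commute} if they commute up to a nonzero scalar.

$\bullet$ Proofs are written for left modules. Those for right modules are their mirror images.

\section{Quantum cluster algebras.}\label{sec:qca}

\subsection{Seeds and exchange relations.}

We follow \cite{BZ}; see \cite{GY1} for general base fields. Let $0\le n\le N$. A \emph{compatible pair} consists of a skew-symmetric form $\Lambda:\Z^N\times\Z^N\to\Z$ and an $N\times n$ integer matrix $\widetilde B=(b_{ik})$ whose columns $b_k$ satisfy
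$$\Lambda(b_k,e_i)=d_k\delta_{ki}$$
for some positive integers $d_k$. In particular, the $b_k$ are linearly independent. The top $n\times n$ block $B$ of $\widetilde B$ is the \emph{exchange matrix}. The pair is of \emph{skew-symmetric type} if $d_1=\dots=d_n$.

The associated quantum torus has a $\K$-basis $\{X^a\mid a\in\Z^N\}$ with $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. The \emph{cluster variables} $x_i=X^{e_i}$ are \emph{mutable} for $i\le n$ and \emph{frozen} for $i>n$. These data form a \emph{seed}. Mutation at $k\le n$ produces a new seed in the same skew-field, in which $x_k$ is replaced by
$$x_k'=X^{-e_k+b_k^+}+X^{-e_k+b_k^-}.$$
Set $y_k=X^{b_k}$ and $\alpha=\Lambda(e_k,b_k^-)$. Then $y_k$ commutes with $x_i$ for $i\ne k$, and $X^{b_k^-}y_k=X^{b_k^+}$. Moreover,
\begin{gather}
x_kx_k'=v^{\alpha}X^{b_k^-}(1+v^{-d_k}y_k),\qquad
x_k'x_k=v^{-\alpha}X^{b_k^-}(1+v^{d_k}y_k),\label{exchange}\\
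y_kx_k=q^{d_k}x_ky_k,\qquad y_kx_k'=q^{-d_k}x_k'y_k.\label{weights}
\end{gather}

Fix an initial seed. For a seed $s$ obtained from it by mutations, let $T_s$ be its quantum torus, with basis $X_s^a$, and let $P_s$ be the product of its $N$ variables. The elements $X_s^a$ with $a\in\N^N$ are \emph{cluster monomials}. The \emph{quantum cluster algebra} $A$ is generated by all cluster variables and the inverses of the frozen ones. The \emph{quantum upper cluster algebra} is $U=\bigcap_sT_s$. The Laurent phenomenon says that $A\subseteq U$.

These definitions make sense for any nonzero value of $v$, and also over the Laurent polynomial ring $\cZ=\Z[v^{\pm1}]$. Specialise coefficients in the initial torus from $\cZ$ to a field. By induction on mutations, \eqref{exchange} shows that cluster variables go to cluster variables. Hence the upper algebra $U_\cZ$ is carried into the upper algebra over that field. Taking $v=1$ gives the classical cluster algebra $A^\cl$ over $\K$. We write $p^\cl\in A^\cl$ for the classical counterpart of a cluster monomial $p$.

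\subsection{Locally acyclic algebras and Banff matrices.}

Draw an arrow $i\to k$ between mutable indices when $b_{ik}>0$. The matrix $B$ is \emph{acyclic} if there is no oriented cycle. Let $F$ be a set of mutable indices of a seed $s$. We write $x_{s,F}$ for the cluster monomial of $s$ with exponent $\sum_{i\in F}e_i$. Declaring the indices in $F$ frozen gives a seed whose exchange matrix $B\setminus F$ is obtained by deleting the rows and columns in $F$. Denote its algebras by $A(s,F)\subseteq U(s,F)$. Its mutations are mutations of $s$, with the same cluster variables and tori.

\begin{defi}
The algebras $A$ and $U$ are \emph{locally acyclic} if there are finitely many pairs $(s_i,F_i)$ such that freezing $F_i$ in $s_i$ leaves an acyclic exchange matrix, and the elements $x_{s_i,F_i}^\cl$ generate the unit ideal of $A^\cl$.
\end{defi}

This holds over every field when the classical algebra over $\Z$ is locally acyclic in the sense of \cite{Mul1}.

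\begin{defi}
Let $k$ be a mutable index and $J$ a non-empty set of mutable indices. We call $(k,J)$ a \emph{covering pair} if $k\to j$ for all $j\in J$ and there is no infinite directed path ending at $k$, or if this holds after all arrows are reversed.

The class of \emph{Banff} matrices is the smallest mutation-closed class that contains the zero matrices, including the empty one, and contains $B$ whenever it contains $B\setminus\{k\}$ and $B\setminus J$ for some covering pair $(k,J)$ of $B$.
\end{defi}

Acyclic matrices are Banff, by induction on $n$. Taking $|J|=1$, we recover the matrices accepted by the Banff algorithm of \cite{Mul1}. The class is closed under adjoining isolated vertices. So, taking $k$ to be a sink and $J$ the set of its neighbours, we also recover the sink-recurrent matrices of \cite{GLS}.

\subsection{Torsion and atlases.}

In this subsection, $S$ is an algebra with $A\subseteq S\subseteq U$. The first lemma is standard.

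\begin{lem}\label{ore}
The powers of a cluster monomial $p$ form an Ore set in $S$.
\end{lem}

\begin{proof}
Let $p$ belong to the seed $s$. Conjugation by $p$ is diagonalisable on $T_s$, with nonzero eigenvalues. Hence each $a\in S$ satisfies a relation $\sum_{j=0}^rc_jp^jap^{r-j}=0$ with $c_j\in\K$ and $c_0c_r\neq0$. This gives $p^ra\in Sp$ and $ap^r\in pS$. The Ore conditions follow by iteration.
\end{proof}

In particular, $T_s=S[P_s^{-1}]$ is flat over $S$ on both sides. The elements of an $S$-module $V$ that are killed by a power of $p$ form a submodule. We say that $V$ is \emph{$p$-torsion} if this submodule is $V$, that is, if $S[p^{-1}]\otimes_SV=0$.

\begin{defi}
Cluster monomials $p_1,\dots,p_r$ \emph{cover} $S$ if no nonzero left or right $S$-module is $p_i$-torsion for all $i$. A finite set $\cS$ of seeds is an \emph{atlas} for $S$ if the elements $P_s$, for $s\in\cS$, cover $S$.
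\end{defi}

Thus $\cS$ is an atlas exactly when $\prod_{s\in\cS}T_s$ is faithfully flat over $S$ on both sides.

\begin{lem}\label{glue}
\begin{enumerate}
\item If $\cS$ is an atlas for $S$, then $S=\bigcap_{s\in\cS}T_s=U$.
\item Suppose that $x_{s_1,F_1},\dots,x_{s_r,F_r}$ cover $S$, and that each $A(s_i,F_i)$ has an atlas $\cS_i$. Then $\bigcup_i\cS_i$ is an atlas for $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $S$-module $\bigl(\bigcap_{s\in\cS}T_s\bigr)/S$ is $P_s$-torsion for each $s\in\cS$, so it is zero.

(2) Let $V\ne0$ be an $S$-module. For some $i$, the monomial $p=x_{s_i,F_i}$ satisfies $S[p^{-1}]\otimes_SV\ne0$. This localisation is a module over $A(s_i,F_i)\subseteq S[p^{-1}]$. Hence there are $s\in\cS_i$ and an element $p^{-j}\otimes m$ that is killed by no power of $P_s$. Since $p$ is a monomial in the variables of $s$, it quasi-commutes with $P_s$. Therefore no power of $P_s$ kills $m$.
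\end{proof}

\section{Atlases in the Banff case.}

\subsection{Isolated vertices.}

The next lemma is the point at which the quantum and classical theories differ.

\begin{lem}\label{isolated}
If no arrow meets the mutable index $k$, then $x_k$ and $x_k'$ cover $A$.
\end{lem}

\begin{proof}
We omit the subscript $k$. The element $X^{b^-}$ involves only frozen variables, so it is a unit. Suppose that $V\ne0$ is both $x$-torsion and $x'$-torsion. Choose $m\ne0$ with $xm=0$. The second equation in \eqref{exchange} gives $ym=-v^{-d}m$.

Choose $j\ge0$ such that $m'=(x')^jm\ne0$ and $x'm'=0$. By \eqref{weights}, we have $ym'=-v^{-d}q^{-jd}m'$. On the other hand, the first equation in \eqref{exchange} gives $ym'=-v^dm'$. Hence $q^{(j+1)d}=1$, a contradiction.
\end{proof}

\subsection{Covering pairs.}

\begin{lem}\label{pair}
If $(k,J)$ is a covering pair in the seed $s$, then $x_k$ and $x_{s,J}$ cover $A$.
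\end{lem}

\begin{proof}
We treat the case where $k\to j$ for all $j\in J$. For the other case, interchange $b_i^+$ and $b_i^-$ below.

All variables of $s$ preserve the kernel of $x_i$ on a module. So if a nonzero vector is killed by $x_i$ and by a monomial of $s$, then some nonzero vector is killed by $x_i$ and by a single variable occurring in that monomial. This variable is mutable, because frozen variables are units.

Suppose that $V\ne0$ is torsion for both $x_k$ and $x_{s,J}$. Call an arrow $i\to j$ \emph{bad} if $x_i$ and $x_j$ kill a common nonzero vector of $V$. By the previous paragraph, some arrow $k\to j$ is bad.

Let $i\to j$ be any bad arrow, with $x_im=x_jm=0$ and $m\neq0$. Since $x_j$ occurs in $X^{b_i^-}$, we have $X^{b_i^-}m=0$. As $x_i'x_im=0$, equation \eqref{exchange} gives $X^{b_i^+}m=0$. Hence there is a bad arrow $h\to i$. Repeating this step produces an infinite directed path ending at $k$, a contradiction.
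\end{proof}

\begin{prop}\label{banff}
If $B$ is Banff, then $A$ has an atlas, and $A=U$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $A$ is a quantum torus. If $n>0$ and $B=0$, we apply Lemmas \ref{isolated} and \ref{glue}(2), freezing an index $k$ in the initial seed and in its mutation at $k$. Otherwise, some seed has a covering pair $(k,J)$ for which both deletions are Banff, and we apply Lemmas \ref{pair} and \ref{glue}(2). The equality $A=U$ follows from Lemma \ref{glue}(1).
\end{proof}

\section{A one-sided Nullstellensatz.}\label{sec:null}

In this section, the compatible pair is of skew-symmetric type and $B$ has a reddening (green-to-red) sequence. We do not assume local acyclicity. The reddening sequence is used only through the following known result. All expansions are taken in the initial torus.

\subsection{Theta functions and generic freeness.}

\begin{theo}[\cite{GHKK,DM,Qin}]\label{theta}
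There are elements $\vartheta_g\in U_\cZ$, for $g\in\Z^N$, and a map $f:\Z^N\to\N^n$ with the following properties.
\begin{enumerate}
\item The $\cZ$-span $\Theta$ of the $\vartheta_g$ is a subalgebra containing all cluster variables and the inverses of the frozen ones.
\item $\vartheta_g=\sum_{0\le a\le f(g)}c_{g,a}X^{g+\widetilde Ba}$, with $c_{g,0}=1$ and $c_{g,f(g)}\ne0$. Here $\le$ is the componentwise order.
\item The map $f$ is linear on each cone of a finite complete rational fan, and the map $g\mapsto g^*:=g+\widetilde Bf(g)$ is injective.
\end{enumerate}
\end{theo}

For the classical theta functions, (1) and the leading term in (2) are proved in \cite{GHKK}. The last term in (2) is described in \cite[Section 3]{Qin}, where $g^*$ is obtained from $g$ by a sequence of tropical mutations followed by a linear isomorphism; this gives (3). The quantum theta functions, and (1) for them, are due to Davison and Mandel \cite{DM}. Their coefficients lie in $\N[v^{\pm1}]$ and specialise to the classical ones, so their supports are the classical supports.

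Choose a total group ordering $\prec$ on $\Z^N$ with $b_k\succ0$ for all $k$. Choose also linearly independent forms $\lambda_1,\dots,\lambda_N:\Z^N\to\Z$ with $\lambda_i(b_k)\ge0$ for all $i,k$. Both choices are possible because the $b_k$ are linearly independent. Set
$$\Gamma=\{(g,r)\in\Z^N\times\N\mid \lambda_i(g)\ge-r\text{ and }\lambda_i(g^*)\le r\text{ for all }i\}.$$
Let $\Theta_r$ be the span of the $\vartheta_g$ with $(g,r)\in\Gamma$, and let $\Theta_{-1}=0$. Since $\lambda_i(g)\le\lambda_i(g^*)$, each $\Theta_r$ has finite rank.

\begin{lem}\label{monoid}
We have $\Theta_r\Theta_{r'}\subseteq\Theta_{r+r'}$, and $\Gamma$ is a finitely generated monoid.
\end{lem}

\begin{proof}
We claim that $u\in\Theta$ lies in $\Theta_r$ if and only if every exponent $a$ occurring in $u$ satisfies $|\lambda_i(a)|\le r$ for all $i$. Necessity follows from Theorem \ref{theta}(2).

Conversely, write $u=\sum c_g\vartheta_g\neq0$ and fix $i$. Among the $g$ with $c_g\ne0$ for which $\lambda_i(g)$ is least, take the $\prec$-least one. The monomial $X^g$ occurs in no other $\vartheta_h$ with $c_h\ne0$, since otherwise $h\prec g$ and $\lambda_i(h)\le\lambda_i(g)$. Thus $X^g$ occurs in $u$, and $\lambda_i(g)\ge-r$. The same argument with maxima, using the injectivity of $g\mapsto g^*$, shows that $\lambda_i(g^*)\le r$ whenever $c_g\ne0$. This proves the claim, and with it the first assertion.

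Since $\vartheta_{g+h}$ occurs in $\vartheta_g\vartheta_h$ with coefficient $v^{\Lambda(g,h)}$, the set $\Gamma$ is closed under addition. By Theorem \ref{theta}(3), it is the set of lattice points in a finite union of rational polyhedral cones. Gordan's lemma, applied to each cone, gives finitely many generators.
\end{proof}

For a commutative domain $R$ with a chosen unit $v$, set $\Theta_R=R\otimes_\cZ\Theta$. This algebra embeds in the initial torus over $R$, because the $\vartheta_g$ have distinct least exponents, each with coefficient $1$. In particular, $A\subseteq\Theta_\K\subseteq U$. The usual leading term proof of generic freeness now applies.

\begin{prop}\label{free}
Let $L$ be a left ideal of $\Theta_R$. There is a nonzero $c\in R$ such that $(\Theta_R/L)[c^{-1}]$ is a free $R[c^{-1}]$-module.
\end{prop}

\begin{proof}
For nonzero $u\in\Theta_R$, let $\ex(u)$ be the $\prec$-least $g$ such that $\vartheta_g$ occurs in $u$, and call its coefficient the leading coefficient of $u$. This is also the least term in the Laurent expansion of $u$. Hence $\ex(\vartheta_hu)=h+\ex(u)$, and the leading coefficients of $\vartheta_hu$ and $u$ differ by a power of $v$.

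Write $\Theta_{R,r}=R\otimes\Theta_r$ and $J_r=(L\cap\Theta_{R,r})+\Theta_{R,r-1}$. Then $\Theta_{R,r'}J_r\subseteq J_{r+r'}$, so
$$E=\{(\ex(u),r)\mid r\in\N,\ 0\ne u\in J_r\}$$
is an ideal of the monoid $\Gamma$. By Lemma \ref{monoid}, it is generated by finitely many elements $(\ex(u_j),r_j)$ with $u_j\in J_{r_j}$. Let $c$ be the product of the leading coefficients of the $u_j$, and invert $c$.

For each $(g,r)\in E$ there is now an element $u\in J_r$ with $\ex(u)=g$ and leading coefficient $1$. By descending induction on the finite set $\{g\mid(g,r)\in\Gamma\}$, the $\vartheta_g$ with $(g,r)\in\Gamma\setminus E$ span $\Theta_{R,r}/J_r$. They are independent by the definition of $E$. The free modules $\Theta_{R,r}/J_r$ are the successive factors of an exhaustive ascending filtration of $\Theta_R/L$, which is therefore free.
\end{proof}

\subsection{Reduction to roots of unity.}

\begin{lem}\label{primes}
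Let $R$ be a finitely generated subring of $\K$ in which $v$ and $v-1$ are units. For infinitely many primes $\ell$, there is a maximal ideal of $R$ modulo which $v$ has order $\ell$.
\end{lem}

\begin{proof}
It suffices to show that $v^\ell-1$ is a non-unit for infinitely many primes $\ell$. In characteristic zero, the equation $u+u'=1$ has only finitely many solutions in units of $R$ \cite{Lan}, while the elements $v^\ell$ are distinct.

In characteristic $p$, the element $v$ is transcendental over $\mathbb{F}_p$. By Chevalley's theorem, all but finitely many maximal ideals of $\mathbb{F}_p[v]$ generate proper ideals of $R$. The polynomials $(v^\ell-1)/(v-1)$ are non-constant and pairwise coprime, so almost all of them are non-units in $R$.
\end{proof}

The following is the quantum Frobenius map; see \cite{FG,NTY}. We include the short proof.

\begin{lem}\label{frobenius}
Work over a field in which $v$ has odd order $\ell$, prime to all $d_k$. There is an algebra homomorphism $\Fr:A^\cl\to A$ with $\Fr(p^\cl)=p^\ell$ for every cluster monomial $p$.
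\end{lem}

\begin{proof}
The rule $x^a\mapsto X^{\ell a}$ embeds the classical initial Laurent polynomial ring in the centre of the initial quantum torus. Extend it to fractions. Suppose that it takes each classical variable of a seed to the $\ell$-th power of the corresponding quantum variable. As $v^\ell=1$, it does the same for all Laurent monomials of that seed.

The two summands of $x_k'$ commute up to the scalar $q^{\pm d_k}$, a primitive $\ell$-th root of unity. By the quantum binomial theorem, $(x_k')^\ell$ is the sum of their $\ell$-th powers. This is the image of the classical variable $(x_k')^\cl$. The lemma follows by induction on mutations.
\end{proof}

\begin{theo}\label{null}
Let $p_1,\dots,p_r$ be cluster monomials, from arbitrary seeds, such that $p_1^\cl,\dots,p_r^\cl$ generate the unit ideal of $A^\cl$. Then, for every $e\ge1$,
$$\sum_i\Theta_\K\, p_i^e=\Theta_\K=\sum_ip_i^e\,\Theta_\K.$$
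In particular, $p_1,\dots,p_r$ cover $\Theta_\K$.
\end{theo}

\begin{proof}
Write $1=\sum_ia_ip_i^\cl$, where each $a_i$ is a polynomial over $\K$ in classical cluster variables and inverses of frozen variables. Let $R\subseteq\K$ be the subring generated by $v^{\pm1}$, $(v-1)^{-1}$ and the coefficients of these polynomials. The identity holds in the Laurent polynomial ring over $R$, and therefore over every residue field of $R$.

Set $M=\Theta_R/\sum_i\Theta_Rp_i^e$, and suppose that $\K\otimes_RM\ne0$. By Proposition \ref{free}, after inverting one element of $R$ we may assume that $M$ is a nonzero free $R$-module. By Lemma \ref{primes}, there is a residue field $\mathbb{F}$ of $R$ in which $v$ has prime order $\ell>\max(2,e,d_1,\dots,d_n)$. Then $\mathbb{F}\otimes_RM\ne0$.

On the other hand, Lemma \ref{frobenius} gives $1=\sum_i\Fr(a_i)p_i^\ell$ in $\Theta_{\mathbb{F}}$. Since $\ell>e$, this forces $\mathbb{F}\otimes_RM=0$, a contradiction.

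Finally, each element of a module that is $p_i$-torsion for all $i$ is killed by all the $p_i^e$ for some $e$, and so is zero.
\end{proof}

\section{Modules over $U$ versus modules over quantum tori.}

\subsection{The main theorem.}

\begin{theo}\label{main}
Let $U$ be a quantum upper cluster algebra over a field, with $q$ not a root of unity. Assume that either
\begin{enumerate}
\item[(a)] its exchange matrix is Banff; or
\item[(b)] it is locally acyclic, is of skew-symmetric type, and has a reddening sequence.
\end{enumerate}
Then there are finitely many seeds $s_1,\dots,s_r$ whose quantum tori satisfy the following.
\begin{enumerate}
\item The extension $U\to T_{s_1}\times\dots\times T_{s_r}$ is faithfully flat on both sides.
\item Every simple $U$-module is the socle of a simple $T_{s_i}$-module, for some $i$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Case (a) is Proposition \ref{banff}. In case (b), take pairs $(t_i,F_i)$ as in the definition of local acyclicity. By Theorem \ref{null}, the monomials $x_{t_i,F_i}$ cover $\Theta_\K$. Each $A(t_i,F_i)$ has an acyclic exchange matrix, so it has an atlas by Proposition \ref{banff}. By Lemma \ref{glue}, the algebra $\Theta_\K$ has an atlas and equals $U$.

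(2) Let $V$ be simple, and choose $s$ in the atlas such that $V$ is not $P_s$-torsion. Then $V$ embeds in $W=T_s\otimes_UV$. Every nonzero element of $W$ is carried to a nonzero element of $V$ by a power of $P_s$. Hence every nonzero $U$-submodule of $W$ contains $V$. It follows that $W$ is a simple $T_s$-module, and that its socle as a $U$-module is $V$.
\end{proof}

Write $T=\prod_iT_{s_i}$. By faithfully flat descent \cite{Brz}, the functor $T\otimes_U-$ identifies the category of $U$-modules with the category of $T$-modules equipped with descent data, that is, of comodules over $T\otimes_UT$.

\begin{exam}\label{sharp}
Let $N=2$, $n=1$, $b_1=e_2$ and $d_1=1$. Then $A=U$ is generated by $x,x',y^{\pm1}$, subject to \eqref{weights} and the relations $xx'=1+v^{-1}y$ and $x'x=1+vy$. Suppose that $q$ has finite order $\ell\ge1$. The formulae
$$ym_j=-v^{-1}q^{-j}m_j,\qquad x'm_j=m_{j+1},\qquad xm_j=(1-q^{-j})m_{j-1},$$
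with $m_{-1}=m_\ell=0$, define a module with basis $m_0,\dots,m_{\ell-1}$. Both $x$ and $x'$ are nilpotent on it, so there is no atlas. For $v=1$ this module is the classical deep point.
\end{exam}

For the rest of this section, $U$ satisfies (a) or (b), and $\cS$ is an atlas for $U$.

\subsection{Dimensions.}

Let $z$ be the rank of $\ker\Lambda$. The centre $Z$ of $T_s$ is spanned by the monomials whose exponents lie in the kernel of its form. By compatibility, these are Laurent monomials in the frozen variables. So $Z$ does not depend on $s$, it is a Laurent polynomial ring in $z$ variables, and it is the centre of $U$. Set $\delta=(N+z)/2$, which is the largest rank of an isotropic sublattice of $\Z^N$.

Recall that the \emph{grade} $j(M)$ of a finitely generated module over a noetherian algebra $S$ is the least $j$ with $\Ext^j_S(M,S)\ne0$. The algebra is \emph{Auslander--Gorenstein} if it has finite injective dimension and every submodule of every $\Ext^j_S(M,S)$ has grade at least $j$. It is \emph{Cohen--Macaulay} if $j(M)+\GK M=\GK S$ for all $M\ne0$. Quantum tori have both properties \cite{GLen,ASZ}. The Krull and global dimensions of $T_s$ both equal $\delta$ \cite{MP,Bro}.

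\begin{theo}\label{dimensions}
\begin{enumerate}
\item The algebra $U$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay, with $\GK U=N$. Its Krull and injective dimensions equal $(N+z)/2$.
\item Every nonzero finitely generated $U$-module $M$ satisfies $\GK M\ge(N-z)/2$. If equality holds, then $M$ has finite length.
\item If $B$ is Banff and $\K$ has characteristic zero, then $U$ has global dimension $(N+z)/2$.
\end{enumerate}
\end{theo}

\begin{proof}
Write $M_s=T_s\otimes_UM$, with $s$ running over $\cS$.

(1) The map $I\mapsto(T_sI)_s$ from left ideals of $U$ to tuples of left ideals preserves strict inclusions. So $U$ is noetherian, with Krull dimension at most $\delta$. Equality holds because $T_s$ is a localisation of $U$.

For finitely generated $M$, flatness gives
$$\Ext_U^j(M,U)\otimes_UT_s\cong\Ext_{T_s}^j(M_s,T_s).$$
Hence $\Ext_U^j(M,U)$ vanishes if and only if all the right-hand sides vanish. Every finitely generated $T_s$-module has the form $M_s$, so $U$ has injective dimension $\delta$. Also $j(M)=\min_sj(M_s)$. A submodule of $\Ext_U^j(M,U)$ localises to submodules of the $\Ext_{T_s}^j(M_s,T_s)$. These have grade at least $j$, and therefore so does the original submodule. Thus $U$ is Auslander--Gorenstein.

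Next we show that $\GK M=\max_s\GK M_s$. The inequality $\le$ holds because $M$ embeds in $\bigoplus_sM_s$. For the other, let $M_0$ be a finite-dimensional generating subspace of $M$, with image $\overline M_0$ in $M_s$. Let $W_+\subseteq U$ be spanned by $1$ and the variables of $s$, and let $W\subseteq T_s$ be spanned by these and their inverses. Then $P_s^rW^r\subseteq W_+^{(N+1)r}$. Since $P_s$ acts bijectively on $M_s$, we get
$$\dim W^r\overline M_0\le\dim W_+^{(N+1)r}M_0,$$
so $\GK M_s\le\GK M$. It follows that $\GK U=N$ and $\GK M=N-j(M)$.

(2) The inequality follows from $j(M)\le\delta$. If equality holds, all nonzero subfactors of $M$ have grade $\delta$. On these subfactors, $\Ext_U^\delta(-,U)$ is exact and kills no nonzero module. A strictly descending chain in $M$ thus gives a strictly ascending chain in the noetherian module $\Ext_U^\delta(M,U)$. So $M$ is artinian.

(3) By (1), it suffices to show that $A=U$ has finite global dimension. We use induction on $n$.

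First let $B=0$. The element $w_k=x_k^{-1}(1+v^{-d_k}y_k)$ is $x_k'$ multiplied by a scalar and a Laurent monomial in the frozen variables. It satisfies
$$x_kw_k=1+v^{-d_k}y_k,\qquad w_kx_k-q^{d_k}x_kw_k=1-q^{d_k}.$$
For $j\ne k$, the elements $x_k,w_k$ quasi-commute with $x_j,w_j$. The ordered monomials in all the $x_k,w_k$ are linearly independent, because the $y_k$ are algebraically independent Laurent monomials in the frozen variables. So the algebra $D$ that they span has a filtration whose associated graded ring is a quantum affine space. Hence $D$ has finite global dimension, as does its localisation $D'$ at the normal elements $y_k$.

Now grade $A$ by the group $G=\Z^N/\sum_{k\le n}(\Z e_k+\Z b_k)$. The algebra $A$ is generated by $D'$, which lies in degree zero, and by the Laurent monomials in the frozen variables, which normalise $D'$. Thus $A$ is a crossed product $D'*G$. Since $G$ is finitely generated abelian and the characteristic is zero, $A$ has finite global dimension \cite[\S7.5]{MR}.

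If $B\ne0$, take a seed $s$ with a covering pair $(k,J)$ whose two deletions are Banff. Set $p=x_k$ and $p'=x_{s,J}$. The inclusions
$$A(s,F)\subseteq A[x_{s,F}^{-1}]\subseteq U(s,F),$$
together with Proposition \ref{banff} and the induction hypothesis, show that $A[p^{-1}]$ and $A[p'^{-1}]$ have finite global dimension. So does their common localisation $A[(pp')^{-1}]$. For an $A$-module $V$, consider the complex of localisations
$$0\longrightarrow V\longrightarrow V_p\oplus V_{p'}\longrightarrow V_{pp'}\longrightarrow0.$$
Since $p$ and $p'$ quasi-commute, it becomes exact on inverting either of them. By Lemma \ref{pair}, it is exact. The flat dimension of $V$ is therefore bounded independently of $V$. As $A$ is noetherian, its global dimension is finite.
\end{proof}

Part (2) gives a converse to Theorem \ref{main}(2) for the smallest modules. Let $W$ be a simple $T_s$-module with $\GK W=(N-z)/2$. A nonzero cyclic $U$-submodule of $W$ has finite length, so $W$ contains a simple $U$-module $V$, and $W=T_s\otimes_UV$. Thus the simple $U$-modules of dimension $(N-z)/2$ are exactly the socles of such modules $W$, for $s\in\cS$.

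\subsection{Two-sided ideals.}

The atlas also determines the ideals of $U$.

\begin{cor}
The map $I\mapsto I\cap Z$ is a bijection from the ideals of $U$ to the ideals of $Z$, with inverse $J\mapsto UJ$.
\end{cor}

\begin{proof}
As $U$ is noetherian, $T_sI$ is an ideal of $T_s$ for every seed $s$. It is generated by $I_s=T_sI\cap Z$ \cite{GLet}.

Let $s'$ be the mutation of $s$ at $k$, and let $c\in I_s$. Then $P_s^rc\in I$ for some $r$, so $x_k^rc\in T_{s'}I$. In $T_{s'}$, the element $x_k$ is a sum $\xi+\eta$ of two monomials. Their eigenvalues under conjugation by $x_k'$ have ratio $q^{\pm d_k}$. Hence $\xi^rc$ is an eigencomponent of $x_k^rc$, and so lies in $T_{s'}I$. This gives $c\in I_{s'}$.

Thus $J=I_s$ does not depend on $s$. The ideals $I$ and $UJ$ have the same localisations, so they are equal by faithful flatness. Finally, $UJ\cap Z=J$ for every ideal $J$ of $Z$, since $T_s$ is free over $Z$.
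\end{proof}

\subsection{Quantum cluster Poisson algebras.}

Grade the initial torus by $\Z^N/\widetilde B\Z^n$. All cluster variables are homogeneous, so $U$ and every $T_s$ are graded. The degree zero part $T_{s,0}$ of $T_s$ is the quantum torus generated by the elements $y_k^{\pm1}$ of the seed $s$. The algebra $U_0=\bigcap_sT_{s,0}$ is the quantised ring of functions on the cluster Poisson variety of Fock and Goncharov \cite{FG}.

\begin{cor}
Every simple $U_0$-module embeds in a simple $T_{s,0}$-module, for some $s\in\cS$.
\end{cor}

\begin{proof}
Let $V_0$ be a simple $U_0$-module. Let $V$ be the factor of $U\otimes_{U_0}V_0$ by its largest graded submodule with zero component in degree zero. The degree zero component of $V$ is $V_0$, and $V$ has no nonzero proper graded submodule.

Choose $s\in\cS$ such that $V$ is not $P_s$-torsion. The torsion submodule is graded, so it is zero, and $V$ embeds in $W=T_s\otimes_UV$. For nonzero $w\in W_0$, the graded submodule $T_sw$ meets $V$ nontrivially. It therefore contains $V$ and equals $W$. Taking degree zero components gives $T_{s,0}w=W_0$. Hence $W_0$ is a simple $T_{s,0}$-module containing $V_0$.
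\end{proof}

\section{Quantum groups and quantum matrices.}

Let $G$ be a simply connected complex simple group, and let $\mathcal{O}_q(G)$ be its quantised coordinate ring over $\K$. Its torus-invariant primes $I_{u,w}$ are indexed by pairs of Weyl group elements. The quantum double Bruhat cell $\mathcal{O}_q(G^{u,w})$ is the localisation of $\mathcal{O}_q(G)/I_{u,w}$ at a set $E_{u,w}$ of normal elements. Each prime ideal contains $I_{u,w}$ and avoids $E_{u,w}$ for exactly one pair $(u,w)$ \cite{Jos,Yak}.

Goodearl and Yakimov \cite{GY2} proved that $\mathcal{O}_q(G^{u,w})$ is the quantum cluster algebra, with frozen variables inverted, proposed in \cite{BZ}. Its exchange matrix is that of the classical double Bruhat cell. This is a case of the sink-recurrent matrices of \cite{GLS} (see also \cite{SW}), and so it is Banff.

\begin{cor}
Every simple $\mathcal{O}_q(G)$-module is a simple module over exactly one quantum double Bruhat cell. As such, it is the socle of a simple module over a quantum cluster torus of that cell. The tori can be taken from a finite list that depends only on $G$.
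\end{cor}

\begin{proof}
Let $V$ be simple, and let $(u,w)$ be the pair attached to its annihilator. A normal element acts on a simple module either as zero or bijectively. So the elements of $E_{u,w}$ act bijectively, and $V$ is a simple $\mathcal{O}_q(G^{u,w})$-module. Now apply Theorem \ref{main}. The atlas constructed in Proposition \ref{banff} depends only on the exchange matrix.
\end{proof}

Finally, the algebra $\mathcal{O}_q(\mathcal{M}_{m,p}(\K))$ of quantum matrices is a quantum cluster algebra whose frozen variables, which are not inverted, are $m+p-1$ normal quantum minors \cite{GY1}. Its exchange matrix is that of $\mathrm{Gr}(m,m+p)$, which is Banff \cite{MS}. Inverting the frozen minors and arguing as above gives the following.

\begin{cor}
There is a finite set of seeds of $\mathcal{O}_q(\mathcal{M}_{m,p}(\K))$ with this property: if $V$ is a simple module on which no frozen minor acts as zero, then all $mp$ cluster variables of one of these seeds act injectively on $V$. \qed
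\end{cor}

The antidiagonal $2\times2$ matrices show that the corresponding statement about classical matrices is false.

\end{document}
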